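\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}

\title{Complete Symmetry Groups of Arbitrary\\ Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that every smooth system of $m$ ordinary differential equations of order $n$ in normal form is locally specified by two of its generalised symmetries, with no constant left undetermined. When $(n-1)m\geq2$, the two may be taken to commute, and every Lie group diffeomorphic to the manifold of motions is a complete symmetry group in the strict sense of Krause. In the remaining cases no group of symmetries of order less than $n$ meets both of Krause's requirements. For analytic scalar equations the number two cannot be reduced. This proves a proposal of Leach, Nucci and Cotsakis.
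\end{abstract}

\section{Introduction}

The notion of a complete symmetry group dates from Krause's study of the Kepler problem in 1994 \cite{Krause}. Two things are asked of such a group. Its action on the manifold of motions must be free and transitive, and it must leave invariant no differential equation other than the given one. Krause left open the question of whether every Newtonian system has such a group.

Leach, Nucci and Cotsakis \cite{LNC} took the notion beyond integrable mechanics. Their model was
\begin{equation}
y'''+y''+yy'=0, \label{model}
\end{equation}
which describes a class of spherically symmetric gravitational fields and fails the Painlev\'e test. They gave four symmetries, three of them nonlocal, which reduce the general equation of the third order to
\begin{equation}
y'''+y''+Ky'+yy'=0 \label{modelK}
\end{equation}
with $K$ arbitrary. On the strength of this example they proposed that every ordinary differential equation is determined by a set of its symmetries.

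Later work has treated particular equations and classes of equations. Among these are linear equations and systems \cite{ALF,AL}, the Euler--Poinsot system \cite{NL02}, the Kepler problem once more \cite{LAN} and equations of Ermakov type \cite{NL05,LKNA}. For a system with $N$ constants of integration one expects to need $N+1$ symmetries, and the cases in which $N$ were found to suffice have been regarded as unusual \cite{NL02}. Manno, Oliveri, Saccomandi and Vitolo \cite{MOSV} gave criteria for an equation to be determined by its point symmetries, but most equations have too few of these. We know of no earlier result which covers an arbitrary equation.

In this paper we treat the general system
\begin{equation}
y^{(n)}=f\left(x,y,y',\ldots,y^{(n-1)}\right),\qquad y\in\R^m,\qquad N=nm, \label{eq}
\end{equation}
in which $f$ is any smooth function. We use only local symmetries, $Q\partial_y$, with $Q$ a function of $x,y,\ldots,y^{(n-1)}$. The results are the following.
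\begin{enumerate}
\item[(a)] If $(n-1)m\geq2$, then near any point two commuting symmetries distinguish (\ref{eq}) from every other system of order $n$ or higher.
\item[(b)] A Lie group can be realised by such symmetries as a complete symmetry group of (\ref{eq}) if and only if it is diffeomorphic to the manifold of motions and $(n-1)m\geq2$. The uniqueness here is among systems of all orders.
\item[(c)] In the remaining cases, which are the systems of the first order and the scalar equations of the second order, two symmetries still distinguish (\ref{eq}) locally from every other system of order $n$.
\item[(d)] One analytic symmetry never specifies an analytic scalar equation.
\end{enumerate}
For (\ref{model}) the four symmetries are thereby replaced by two and the constant $K$ is removed. The symmetries in (a) and (b) come from a proof of existence and are not given in closed form.

The usual count of $N+1$ is circumvented because generalised symmetries which commute on the solutions of (\ref{eq}) need not commute on other curves. We show that there they can be made to generate infinitely many independent variations, which is more than any ordinary differential equation allows. Two ideas are borrowed. The comparison of the rank of an algebra with the dimension of a competing equation is used for point symmetries in \cite{MOSV}. The use of transversality to make the brackets of two vector fields independent goes back to Lobry \cite{Lobry}. The difficulty here is that the fields may not be perturbed at will, for they must remain symmetries of (\ref{eq}) and keep their commutation relations.

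Section~2 contains the definitions. In Section~3 we calculate how the repeated brackets respond to the permitted perturbations. In Section~4 we recover the equation from its symmetries. The exceptional cases and the lower bound occupy Section~5, and Section~6 is given to some comments.

\section{Motions and their symmetries}

We write $J^k$ for the space with coordinates $(x,y_0,\ldots,y_k)$, where $y_j\in\R^m$ stands for $y^{(j)}$. Let $f$ be defined on an open set $U\subset J^{n-1}$. The solutions of (\ref{eq}) are the trajectories of
\begin{equation}
\Gamma=\partial_x+y_1\partial_{y_0}+\cdots+y_{n-1}\partial_{y_{n-2}}+f\partial_{y_{n-1}},
\end{equation}
summation over the $m$ components being understood. To say that there is a \emph{manifold of motions}, $S$, is to say that these trajectories are the fibres of a submersion $\sigma$ of $U$ onto a manifold $S$ of dimension $N$. We assume this throughout. It can always be arranged by taking for $S$ an open set of initial values at some $x_0$ and for $U$ the union of the trajectories which issue from it. In particular every point has such a neighbourhood with $S$ a ball, which we may identify with $\R^N$. In the coordinates $(x,c)$ on $U$, where $c=\sigma$, we have $\Gamma=\partial_x$, and $y_0=\varphi(x,c)$ is the general solution.

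A differential function is a smooth function on the part of some $J^k$ which lies over $U$. Its value along a curve $y=\gamma(x)$ is denoted by $F[\gamma]$, and $D$ is the total derivative. For differential functions $P$ and $Q$ with values in $\R^m$ we put
\begin{equation}
X_Q=\sum_{k\geq0}\left(D^kQ\right)\partial_{y_k},\qquad \{P,Q\}=X_PQ-X_QP .
\end{equation}
Thus $X_Q$ is the extension of $Q\partial_y$, and $[X_P,X_Q]=X_{\{P,Q\}}$.

By a \emph{competitor} of order $r\geq1$ we mean a system
\begin{equation}
y^{(r)}=g\left(x,y,\ldots,y^{(r-1)}\right), \label{rival}
\end{equation}
where $g$ is smooth on a nonempty open subset of $J^{r-1}$, however small, and the $(n-1)$-jets of the solutions lie in $U$. It admits the symmetry $Q$ if $D^rQ=X_Qg$ on its solutions. If it admits $P$ and $Q$, it admits $\{P,Q\}$ \cite[Section~5.1]{Olver}. The condition for a symmetry states that $Q[\gamma]$ satisfies the linearisation of (\ref{rival}) about each solution $\gamma$. Hence on any interval of such a solution
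\begin{equation}
\dim\left\{Q[\gamma]:\ Q\ \mbox{is admitted by (\ref{rival})}\right\}\leq rm. \label{bound}
\end{equation}

A vector field $V$ on $S$ is, in the coordinates $(x,c)$, a vector field on $U$ which commutes with $\Gamma$. It follows that
\begin{equation}
V=\sum_{k=0}^{n-1}\left(\Gamma^kQ_V\right)\partial_{y_k},\qquad\mbox{where}\qquad Q_V=V(y_0)=\frac{\partial\varphi}{\partial c}\,V(c), \label{QV}
\end{equation}
and that $Q_V$ is a symmetry of (\ref{eq}) of order less than $n$. Every symmetry of order less than $n$ has this form, since the columns of $\partial\varphi/\partial c$ are a basis of solutions of the linearised equation. For $n\geq2$ the class contains all point and contact symmetries. On the solutions of (\ref{eq}) we have
\begin{equation}
\{Q_V,Q_{V'}\}=Q_{[V,V']}. \label{onshell}
\end{equation}
As is customary, the commutation relations of symmetries are understood in this sense.

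We say that a set of symmetries \emph{specifies} (\ref{eq}) among a class of competitors if every competitor of the class which admits them has $r=n$ and $g=f$ on its domain. A Lie group acting smoothly on $S$ is a \emph{complete symmetry group} if
\begin{enumerate}
\item[(i)] the action is free and transitive and
\item[(ii)] the symmetries $Q_V$ given by its generators specify (\ref{eq}) among competitors of all orders.
\end{enumerate}
A \emph{complete symmetry algebra} is a Lie algebra of vector fields on $S$ which satisfies (ii) and has a basis that is a frame, that is, a basis of every tangent space.

Two features of the definition keep the problem from being trivial. The order of $Q$ is less than $n$, so that the equation cannot be inserted into the symmetry as a multiple of $y_n-f$. Moreover only $Q$ is prescribed, and its extension is calculated on the competitor, as in \cite{LNC}. Were one to prescribe the whole field (\ref{QV}), as happens when (\ref{eq}) is rewritten as a system of the first order, $f$ could in general be read off from $\Gamma Q$. A system of order $n$ invariant under that field admits $Q_V$, and so uniqueness in our sense implies uniqueness in that weaker sense.

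\section{Lie brackets away from the equation}

The relation (\ref{onshell}) need not hold on other curves. For instance $y'''=0$ has the commuting symmetries $y_2$ and $xy_2$, for which
\[
\{y_2,xy_2\}=-2y_3,\qquad \{xy_2,y_k\}=ky_{k+1}.
\]
A competitor which admits these two must therefore admit every $y_k$ with $k\geq2$. We now study this effect in general.

In this section $n\geq2$. Let $V_1$ and $V_2$ be vector fields on $S$ and put
\begin{equation}
Q_i=Q_{V_i},\qquad A_i=\frac{\partial Q_i}{\partial y_{n-1}},\qquad u=y_n-f,
\end{equation}
so that $A_i$ is an $m\times m$ matrix. At a point $p\in U$ we identify the tangent space of $S$ at $\sigma(p)$, by means of $\dd\sigma$, with the space $T=(\R^m)^n$ of the tangent vectors at $p$ which have no component along $\partial_x$. Let $\pi:T\to\R^m$ be the projection onto the first block and $\iota:\R^m\to T$ the inclusion of the last block. Above $p$ we have the following elements of $T$:
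\begin{equation}
V_i=\left(Q_i,\Gamma Q_i,\ldots,\Gamma^{n-1}Q_i\right),\qquad Y_i=\left(Q_i,DQ_i,\ldots,D^{n-1}Q_i\right).
\end{equation}
Their difference begins as
\begin{equation}
Y_i-V_i=(0,\,A_iu,\,\ldots). \label{diff}
\end{equation}
An arbitrary curve $\gamma$ determines the curve $c(x)=\sigma\left(x,\gamma,\ldots,\gamma^{(n-1)}\right)$ of its osculating motions, and
\begin{equation}
c'(x)=\iota u[\gamma]. \label{osc}
\end{equation}

We call a jet of order at least $2n-2$ \emph{regular} for $(V_1,V_2)$ if $u\neq0$ and there is a linear form $\lambda$ on $T$ such that
\begin{equation}
\lambda(\iota u)=0,\qquad \lambda(Y_1)\neq0,\qquad \lambda(Y_1)\lambda(V_2)-\lambda(Y_2)\lambda(V_1)\neq0. \label{regular}
\end{equation}

\begin{lemma}\label{L1}
Suppose that at some jet $Q_1\neq0$ and the vectors $V_1$, $V_2$ and $\iota u$ are linearly independent. If the jet is not regular, then $Y_1-V_1$ and $Y_2-V_2$ are multiples of $\iota u$.
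\end{lemma}

\begin{proof}
Regard $V_i$ and $Y_i$ as linear functions on the space of forms $\lambda$ which annihilate $\iota u$. The functions $V_1$ and $V_2$ are independent, and $Y_1\neq0$ because $\pi Y_1=Q_1\neq0$ whereas $\pi\iota=0$. As the jet is not regular, the polynomial $Y_1(Y_1V_2-Y_2V_1)$ is zero, and so $Y_1V_2=Y_2V_1$. By unique factorisation $Y_1=\kappa V_1$ and $Y_2=\kappa V_2$ for a number $\kappa$. In $T$ these equalities hold modulo $\iota u$. Application of $\pi$ gives $Q_1=\kappa Q_1$, whence $\kappa=1$.
\end{proof}

Consider now two conditions on a point $p\in U$.
\begin{enumerate}
\item[(C1)] $Q_1\neq0$, and $V_1$ and $V_2$ are linearly independent modulo $\iota(\R^m)$.
\item[(C2)] $\det A_1\neq0$ if $n\geq3$, and $\det(A_1A_2-A_2A_1)\neq0$ if $n=2$.
\end{enumerate}
\emph{If both hold, every jet above $p$ with $u\neq0$ is regular.} Otherwise Lemma~\ref{L1} and (\ref{diff}) would give $A_1u=0$ when $n\geq3$, and would make $u$ a common eigenvector of $A_1$ and $A_2$ when $n=2$. Either conclusion contradicts (C2). We note that (C1) requires $(n-1)m\geq2$.

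To preserve the commutation relations we move all of the fields by the same diffeomorphism of $S$. Infinitesimally this is
\begin{equation}
\delta V_i=[W,V_i],\qquad \delta Q_i=Q_{[W,V_i]}, \label{var}
\end{equation}
where $W$ is a vector field on $S$. The equation itself is held fixed. The variation of any quantity built from finitely many derivatives of the $V_i$ at $\sigma(p)$ is linear in $W$ and depends upon only a finite jet of $W$ at $\sigma(p)$. In particular, if $W$ vanishes at $\sigma(p)$ and has derivative $B$ there, then at $p$
\begin{equation}
\delta V_i=-BV_i. \label{var1}
\end{equation}
If also $B=0$ and the second derivative of $W$ is the symmetric bilinear map $H:T\times T\to T$, then at $p$
\begin{equation}
(\delta A_i)\xi=-\pi H(V_i,\iota\xi),\qquad \xi\in\R^m. \label{var2}
\end{equation}

Our principal calculation concerns the repeated brackets
\begin{equation}
Z_1=Q_2,\qquad Z_{s+1}=\{Q_1,Z_s\}.
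\end{equation}
The order of $Z_s$ is at most $s(n-1)$. Let $M_L$ be the $L\times L$ matrix the entries of which are the first components of $D^kZ_s$, with rows $s=2,\ldots,L+1$ and columns $k=0,\ldots,L-1$. It is a function on the part of $J^{(L+1)n}$ over $U$.

\begin{lemma}\label{L2}
At a regular jet the map $W\mapsto\delta M_L$ is onto the space of all $L\times L$ matrices.
\end{lemma}

\begin{proof}
Take a curve $\gamma$ with the given jet at $x_0$. By (\ref{osc}) the point $c(x)$ describes an embedded arc for $x$ near $x_0$. With $\lambda$ as in (\ref{regular}) choose a function $\ell$ on $S$, near $c(x_0)$, which vanishes on this arc and has $\dd\ell=\lambda$ at $c(x_0)$. We regard $\ell$ also as a function on $U$ and put
\[
v_i=V_i\ell=\dd\ell(V_i),\qquad w_i=X_{Q_i}\ell=\dd\ell(Y_i),\qquad \Delta=w_1v_2-w_2v_1 .
\]
By (\ref{regular}) neither $w_1[\gamma]$ nor $\Delta[\gamma]$ vanishes at $x_0$.

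In the ring of germs of differential functions at the jet of $\gamma$ at $x_0$ let $\I$ be the ideal of those $F$ for which $F[\gamma]$ is identically zero near $x_0$. We denote its powers by $\I^k$, with $\I^0$ the whole ring. Then $\ell\in\I$ and $D\I\subset\I$. By Leibniz' rule $D\I^k\subset\I^k$, and $X_Q\I^k\subset\I^{k-1}$ for every $Q$. If the components of $P$ lie in $\I^k$, so do all of the coefficients of $X_P$. Consequently, for $k\geq1$,
\begin{equation}
P\in\I^k\quad\Longrightarrow\quad \{Q,P\}\equiv X_QP \pmod{\I^k}\quad\mbox{and}\quad \{Q,P\}\in\I^{k-1}. \label{rule}
\end{equation}

Fix $s\geq2$ and a vector field $e$ near $c(x_0)$, and take $W=-\ell^se/s!$. From (\ref{var})
\[
\delta Q_i\equiv\frac{\ell^{s-1}}{(s-1)!}\,v_iQ_e \pmod{\I^s}.
\]
We claim that
\begin{equation}
\delta Z_j\equiv\frac{\ell^{s-j}}{(s-j)!}\,w_1^{j-2}\Delta\,Q_e \pmod{\I^{s-j+1}},\qquad 2\leq j\leq s. \label{claim}
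\end{equation}
For $j=2$ the rule (\ref{rule}) gives, modulo $\I^{s-1}$,
\[
\delta Z_2=\{\delta Q_1,Q_2\}+\{Q_1,\delta Q_2\}\equiv X_{Q_1}\delta Q_2-X_{Q_2}\delta Q_1\equiv\frac{\ell^{s-2}}{(s-2)!}\,(w_1v_2-w_2v_1)\,Q_e .
\]
Suppose that (\ref{claim}) holds for some $j$ with $2\leq j<s$. In
\[
\delta Z_{j+1}=\{\delta Q_1,Z_j\}+\{Q_1,\delta Z_j\}
\]
the first term lies in $\I^{s-2}\subset\I^{s-j}$. The second is congruent to $X_{Q_1}\delta Z_j$ modulo $\I^{s-j}$, and to this accuracy $X_{Q_1}$ acts only upon the power of $\ell$ in (\ref{claim}). This proves the claim.

Along $\gamma$ we therefore have
\begin{equation}
\delta Z_j[\gamma]=0\quad(2\leq j<s),\qquad \delta Z_s[\gamma]=\left(w_1^{s-2}\Delta\,Q_e\right)[\gamma].
\end{equation}
Now $Q_e[\gamma](x)=\pi e(c(x))$, and $e$ may be prescribed freely along the embedded arc. Hence $\delta Z_s[\gamma]$ is an arbitrary smooth germ at $x_0$. The row $s$ of $\delta M_L$ can thus be given any value while all earlier rows are zero. As this is so for each $s$, the map is onto.
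\end{proof}

\section{Reconstruction of the equation}

We begin with given vector fields $E_i$ on $S$ and seek the symmetries in the form
\begin{equation}
V_i=\Phi^*E_i=(\dd\Phi)^{-1}E_i\circ\Phi , \label{pull}
\end{equation}
where $\Phi$ is a diffeomorphism of $S$. The $V_i$ have the same commutation relations as the $E_i$. We take $\Phi$ from either of two spaces, $\mathcal D$.

In the smooth case $\mathcal D$ is the set of all diffeomorphisms of $S$ with the Whitney $C^\infty$ topology. This is a Baire space \cite[Chapter~2]{Hirsch}. We call a field $W$ admissible if its support is compact, and for admissible $W_1,\ldots,W_l$ we put $\Phi_t=\Phi\circ\exp\left(\sum t_jW_j\right)$.

In the analytic case $S=\R^N$. Let $\mathcal B$ be the Banach space of the maps $h:\R^N\to\R^N$ which extend to bounded holomorphic maps on the tube $|\mathrm{Im}\,c_j|<1$. By Cauchy's estimates there is a ball about $0$ in $\mathcal B$ on which $\sup_{\R^N}\|\dd h\|<1/2$, so that $\mathrm{id}+h$ is an analytic diffeomorphism. These diffeomorphisms form $\mathcal D$, which is again a Baire space. The admissible fields are $W_j=(\dd\Phi)^{-1}h_j$ with $h_j\in\mathcal B$, and $\Phi_t=\Phi+\sum t_jh_j$. We observe that $\mathcal B$ contains every polynomial map multiplied by $\exp\left(-\sum c_j^2\right)$.

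In both cases the admissible fields realise every finite jet at every point. For small $t$ the map $t\mapsto\Phi_t$ is continuous into $\mathcal D$, and the derivative of $\Phi_t^*E_i$ with respect to $t_j$ at $t=0$ is $[W_j,V_i]$. A property is said to hold for \emph{generic} $\Phi$ if it holds outside a countable union of nowhere dense subsets of $\mathcal D$. Countably many generic properties hold simultaneously on a dense set.

We use the standard argument of transversality in the following form.

\begin{lemma}\label{L3}
Let $\Theta$ be a submanifold of some $J^k$ lying over $U$. Let $F(\Phi,\theta)\in\R^q$ be a smooth function of $\theta\in\Theta$ and of a finite jet of the fields (\ref{pull}) at the point of $S$ below $\theta$. Let $\Sigma\subset\R^q$ be a real algebraic set of codimension greater than $\dim\Theta$. Then, for generic $\Phi$, we have $F(\Phi,\theta)\notin\Sigma$ at every $\theta$ at which $W\mapsto\delta F$ is onto $\R^q$.
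\end{lemma}

\begin{proof}
Take countably many compact sets $C\subset\Theta$ the interiors of which form a base of the topology. The set $\mathcal O_C$ of those $\Phi$ for which $W\mapsto\delta F$ is onto at all points of $C$ is open. The subset $\mathcal N_C\subset\mathcal O_C$ on which $F(\Phi,C)$ meets $\Sigma$ is closed in $\mathcal O_C$.

Let $\Phi\in\mathcal N_C$. By compactness there are admissible $W_1,\ldots,W_l$ for which the variations of $F$ span $\R^q$ at every point of $C$. The map $(t,\theta)\mapsto F(\Phi_t,\theta)$ is then a submersion for $t$ small and $\theta$ near $C$. Since $\Sigma$ is a finite union of submanifolds \cite{Whitney}, each of codimension greater than $\dim\Theta$, its inverse image is a finite union of submanifolds of dimension less than $l$. The projection of this inverse image to the space of $t$ has measure zero. Thus $\Phi_t\notin\mathcal N_C$ for some arbitrarily small $t$, and $\mathcal N_C$ is nowhere dense.

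Suppose that $\Phi$ lies in none of the $\mathcal N_C$ and that the variation is onto at $\theta$. Then $\Phi\in\mathcal O_C$ for some $C$ containing $\theta$, and so $F(\Phi,\theta)\notin\Sigma$.
\end{proof}

\begin{theorem}\label{T1}
Let $(n-1)m\geq2$.
\begin{enumerate}
\item[(1)] If $E_1$ and $E_2$ are linearly independent at every point of $S$, then for generic $\Phi$ the two symmetries $Q_1$ and $Q_2$ given by (\ref{pull}) specify (\ref{eq}) among competitors of order $r\geq n$.
\item[(2)] If $E_1,\ldots,E_N$ is a frame on $S$, then for generic $\Phi$ the symmetries $Q_1,\ldots,Q_N$ specify (\ref{eq}) among competitors of all orders.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Exclusion of regular jets.} For each positive integer $d$ choose $L>d$ so large that
\begin{equation}
(L-d)^2>1+m\left((L+1)n+1\right)=\dim J^{(L+1)n}.
\end{equation}
The $L\times L$ matrices of rank at most $d$ form an algebraic set of codimension $(L-d)^2$. By Lemmas~\ref{L2} and~\ref{L3}, for generic $\Phi$ and all $d$, the rank of $M_L$ exceeds $d$ at every regular jet. Along a curve $\gamma$ which has a regular jet the functions $Z_s[\gamma]$ therefore span a space of infinite dimension. A competitor which admits $Q_1$ and $Q_2$ admits every $Z_s$. In view of (\ref{bound}) we conclude that, for generic $\Phi$,
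\begin{equation}
\mbox{no solution of a competitor which admits $Q_1$ and $Q_2$ has a regular jet.} \label{noreg}
\end{equation}

\emph{Abundance of regular jets.} Fix $p\in U$ and apply Lemma~\ref{L3} with $\Theta=\{p\}$. As $V_1$ and $V_2$ are independent, (\ref{var1}) shows that the variation of $(V_1,V_2)$ is onto $T\times T$. The pairs which violate (C1) form a proper algebraic set because $(n-1)m\geq2$. Hence (C1) holds at $p$ for generic $\Phi$.

When (C1) holds, $V_1$, $V_2$ and a basis of $\iota(\R^m)$ are linearly independent. The two maps $H(V_i,\iota\,\cdot\,)$ in (\ref{var2}) may then be chosen freely, and the variation of $(A_1,A_2)$ is onto. The pairs which violate (C2) form a proper algebraic set. For $n\geq3$ this is evident. For $n=2$ we have $m\geq2$, and a diagonal matrix with distinct entries has an invertible commutator with the matrix of an $m$-cycle. Hence (C2) also holds at $p$ for generic $\Phi$.

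We let $p$ run through a countable dense set $U_0\subset U$. For generic $\Phi$ every jet above $U_0$ with $u\neq0$ is regular.

\emph{Competitors of order $r\geq n$.} Let the competitor admit $Q_1$ and $Q_2$. If $r=n$, then $u=g-f$ on its solutions. By (\ref{noreg}) we have $g=f$ at those points of its domain which belong to $U_0$, and so everywhere by continuity. If $r>n$, then $y_n$ is a coordinate on the open domain of $g$. This domain therefore contains a point above $U_0$ with $u\neq0$, and the solution through that point contradicts (\ref{noreg}). This proves (1).

\emph{Competitors of order $r<n$.} Now let the $E_i$ form a frame. For $a\in\R^N$ write $V_a=\sum a_iV_i$ and define $Q_a$, $Y_a$ and $A_a$ likewise. We impose two further generic conditions upon $\Phi$. The first is that (\ref{noreg}) hold for every pair $(V_a,V_b)$ with $a$ and $b$ rational. The second is required only when $m=1$. It is that $A_1,\ldots,A_N$ have no common zero on any line in $U$ on which $x,y_0,\ldots,y_{n-2}$ are rational constants. This is generic by Lemma~\ref{L3}, since $N>1$ and since, by (\ref{var2}), the variation of $(A_1,\ldots,A_N)$ is onto $\R^N$.

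Suppose that a competitor of order $r<n$ admits all of the $Q_a$. On one of its solutions $Y_a$ consists of the derivatives of $Q_a[\gamma]$, and so (\ref{bound}) gives
\begin{equation}
\mathrm{rank}\,(a\mapsto Y_a)\leq rm\leq N-m. \label{rank}
\end{equation}
If $u$ vanished identically on the competitor, we would have $Y_a=V_a$ and the rank would be $N$. We may therefore shrink the domain of $g$ so that $u\neq0$ throughout.

Consider any jet of a solution. Since $N\geq3$, the pairs $(a,b)$ for which $(V_a,V_b)$ satisfies the hypotheses of Lemma~\ref{L1} form a dense open set. The jet is not regular for any rational pair. By that lemma $Y_a-V_a$ is a multiple of $\iota u$ for a dense set of $a$ and hence for all $a$. The rank in (\ref{rank}) is then at least $N-1$, which forces $m=1$, $r=n-1$ and $n\geq3$. In this case (\ref{diff}) gives $A_a=0$ for all $a$ at every point of the hypersurface $y_{n-1}=g$. The hypersurface meets one of the rational lines, and we have a contradiction. Together with (1) this proves (2).
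\end{proof}

\begin{corollary}\label{Cor}
Let $(n-1)m\geq2$ and $S=\R^N$, as can be arranged near any point. Then two commuting symmetries specify (\ref{eq}) among competitors of order $r\geq n$, and every real Lie algebra of dimension $N$ can be realised as a complete symmetry algebra of (\ref{eq}). If $f$ and $\sigma$ are analytic, the symmetries may be taken to be analytic.
\end{corollary}

\begin{proof}
For the first statement take $E_i=\partial_{c_i}$, $i=1,2$. For the second take a Lie group with the given algebra, identify a coordinate ball in it analytically with $\R^N$ and let the $E_i$ be a basis of the left-invariant fields. For the last use the analytic space $\mathcal D$.
\end{proof}

We return to the model equation (\ref{model}), for which $n=3$ and $m=1$. Take $S=\R^3$ to be the space of all initial values at $x=0$, each solution being continued over its whole interval of existence. There are two commuting analytic symmetries
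\begin{equation}
G_1=Q_1(x,y,y',y'')\partial_y,\qquad G_2=Q_2(x,y,y',y'')\partial_y
\end{equation}
which are admitted by no other equation of the third or higher order, even locally. In particular they are not admitted by (\ref{modelK}) unless $K=0$. If $\Phi$ is chosen to satisfy both parts of Theorem~\ref{T1} with $E_i=\partial_{c_i}$, a third symmetry commuting with these completes a realisation of the group $\R^3$ which meets both of Krause's requirements. The first requirement cannot be met with four independent generators, since the manifold of motions has only three dimensions.

\section{Exceptional equations and the least number of symmetries}

The inequality $(n-1)m\geq2$ fails for $n=1$ and for $(n,m)=(2,1)$. In the first case the $Q_V$ are point symmetries and in the second they are contact symmetries. In both the bracket of two of them again has order less than $n$. This is evident for $n=1$, and for scalar $P$ and $Q$ of the first order the terms in $y_2$ cancel in $\{P,Q\}$. As a solution passes through every point of $U$, the relation (\ref{onshell}) now holds identically, and the mechanism of Section~3 is lost.

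\begin{theorem}\label{T2}
A Lie group $G$ can be realised as a complete symmetry group of (\ref{eq}) if and only if $G$ is diffeomorphic to $S$ and $(n-1)m\geq2$.
\end{theorem}

\begin{proof}
Suppose that the two conditions hold. Transfer to $S$ the action of $G$ on itself by left translation. Its generators $E_i$ form a frame. The conjugate of this action by $\Phi$ is free and transitive and has the generators (\ref{pull}). By Theorem~\ref{T1} it satisfies (ii) for generic $\Phi$.

Conversely a free and transitive action identifies $G$ with $S$, and its generators $V_1,\ldots,V_N$ form a frame. Suppose that $(n-1)m\leq1$. For $n=1$ put $K_i=V_i$. For $(n,m)=(2,1)$ put $K_i=V_i-A_i\Gamma$, which is the contact field with characteristic $Q_i$. As (\ref{onshell}) holds identically, the $K_i$ span a Lie algebra, and together with $\Gamma$ they form a frame on $U$. Their extensions to $J^n$ therefore span an involutive distribution of rank $N$.

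Take a point of $J^n$ with $u\neq0$ and a short curve through it which projects to a trajectory of $\Gamma$. The local leaves through this curve sweep out an invariant submanifold of dimension $N+1$ which projects diffeomorphically onto an open subset of $U$. This is a competitor $y_n=g$ with $g\neq f$, and so (ii) fails.
\end{proof}

Even the exceptional equations are determined by their symmetries once the freedom of the action is not demanded.

\begin{theorem}\label{T3}
Let $S=\R^N$. For all $n$ and $m$ there are two symmetries of order less than $n$ which specify (\ref{eq}) among competitors of order $n$. They may be taken to be analytic if $f$ and $\sigma$ are.
\end{theorem}

\begin{proof}
By Corollary~\ref{Cor} only the exceptional cases remain.

For $n=1$ we use the familiar combination of translations and a dilation ({\it cf} \cite{ALF,NL02}). In the coordinates $(x,c)$ a competitor is $c'=w(x,c)$, and it admits $V$ if and only if $[V,w]=0$. Take
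\[
V_1=\sum_{j=1}^N\partial_{c_j},\qquad V_2=\sum_{j=1}^Njc_j\partial_{c_j}.
\]
The repeated brackets of $V_1$ with $V_2$ are $\sum_jj^k\partial_{c_j}$, $k\geq0$. By Vandermonde's determinant these span all of the translations, and so $\partial w/\partial c=0$. Then $[w,V_2]=\sum_jjw_j\partial_{c_j}$, whence $w=0$.

For $(n,m)=(2,1)$ take $V_1=\partial_{c_1}$ and $V_2=c_1^2\partial_{c_2}$, and put $P=\partial\varphi/\partial c_2$. By (\ref{onshell}) a competitor which admits the two admits $P$, $c_1P$ and $c_1^2P$. According to (\ref{bound}) these are linearly dependent along each of its solutions. On an interval on which $P\neq0$ the function $c_1$ thus satisfies a nontrivial polynomial equation with constant coefficients and is constant. On the other hand
\[
Dc_1=(g-f)\frac{\partial c_1}{\partial y_1}=-(g-f)\,P\Big/\det\frac{\partial(y_0,y_1)}{\partial(c_1,c_2)} .
\]
Hence $g=f$ wherever $P\neq0$. On each trajectory of (\ref{eq}) the function $P$ is a nontrivial solution of the linearised equation and has isolated zeros. The set $P\neq0$ is therefore dense, and $g=f$.
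\end{proof}

It remains to ask whether one symmetry could be enough.

\begin{theorem}\label{T4}
Let $m=1$ and let $f$ be analytic. No single analytic symmetry of order less than $n$ specifies (\ref{eq}), even among analytic competitors of order $n$.
\end{theorem}

\begin{proof}
We work in a ball in $U$ and may suppose that $Q$ is not identically zero there. Let $\Gamma_g$ be $\Gamma$ with $f$ replaced by $g$. The equation $y^{(n)}=g$ admits $Q$ if and only if
\begin{equation}
\Gamma_g^nQ=\sum_{k=0}^{n-1}\frac{\partial g}{\partial y_k}\,\Gamma_g^kQ, \label{det}
\end{equation}
which we read as a partial differential equation for $g$. It is polynomial in $g$ and its derivatives and has analytic coefficients. Let $s$ be the exact order of $Q$.

If $s\geq1$, choose $p$ with $\partial Q/\partial y_s\neq0$. The highest term of $D^nQ$ is $(\partial Q/\partial y_s)y_{n+s}$, and on the competitor $y_{n+s}=\Gamma_g^sg$. Hence (\ref{det}) has order $s$, and the coefficient of $\partial_x^sg$ in it is $\partial Q/\partial y_s$. If $s=0$, choose $p$ with $Q\neq0$. Then (\ref{det}) has order one, and the coefficient of $\partial g/\partial y_0$ is $Q$.

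In either case the theorem of Cauchy and Kovalevskaya provides a solution near $p$ for arbitrary analytic initial data. We choose the data so that $g(p)\neq f(p)$.
\end{proof}

The same proof applies to a system if $s=0$ or if the matrix $\partial Q/\partial y_s$ is invertible at some point. For the model equation (\ref{model}), as for every analytic scalar equation, the least number of analytic symmetries of order less than $n$ which specify it locally is exactly two.

\section{Discussion}

Theorem~\ref{T3} establishes the proposal of Leach, Nucci and Cotsakis for all systems of the form (\ref{eq}). Theorem~\ref{T2} answers Krause's question within the class of symmetries which depend upon time, position and velocity. A Newtonian system with at least two degrees of freedom has a complete symmetry group precisely when its manifold of motions can carry the structure of a Lie group. This is always so locally. It is so globally for a system on $\R^m$ of which all motions exist for all time, since then $S=\R^{2m}$. With one degree of freedom the two requirements are incompatible in this class. For the Kepler problem, for which eight symmetries were used in \cite{Krause} and six in \cite{LAN}, two commuting symmetries suffice in a neighbourhood of any motion, and they also fix the gravitational parameter.

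The nonuniqueness of the complete symmetry group, illustrated in \cite{LNC} by the free particle, proves to be as great as it could be. Every algebra in Bianchi's list is a complete symmetry algebra of (\ref{model}) and, locally, of every other scalar equation of the third order. Once generalised symmetries are allowed, the abstract algebra says nothing about the equation beyond the value of $N$. In particular it says nothing about integrability. All of the information lies in the realisation.

We end with the limits of these results. The symmetries (\ref{QV}) are written in terms of the general solution, and $\Phi$ is obtained from Baire's theorem. A formula in closed form for the generators of an Abelian complete symmetry group is not to be expected in general, for by Lie's theorem it would reduce the equation to quadratures. The negative statements in Theorems~\ref{T2} and~\ref{T4} concern local symmetries of order less than $n$ and do not apply to nonlocal ones. Finally we have not decided whether a single symmetry can specify an equation if it is merely smooth or if, for a system, its leading matrix is everywhere singular.

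\begin{thebibliography}{99}
\small

\bibitem{AL} Andriopoulos K and Leach P G L, The Economy of Complete Symmetry Groups for Linear Higher Dimensional Systems, {\it J. Nonlin. Math. Phys.} {\bf 9}, Suppl.~2 (2002), 10--23.

\bibitem{ALF} Andriopoulos K, Leach P G L and Flessas G P, Complete Symmetry Groups of Ordinary Differential Equations and Their Integrals: Some Basic Considerations, {\it J. Math. Anal. Appl.} {\bf 262} (2001), 256--273.

\bibitem{Hirsch} Hirsch M W, Differential Topology, Springer, New York, 1976.

\bibitem{Krause} Krause J, On the Complete Symmetry Group of the Classical Kepler System, {\it J. Math. Phys.} {\bf 35} (1994), 5734--5748.

\bibitem{LAN} Leach P G L, Andriopoulos K and Nucci M C, The Ermanno--Bernoulli Constants and Representations of the Complete Symmetry Group of the Kepler Problem, {\it J. Math. Phys.} {\bf 44} (2003), 4090--4106.

\bibitem{LKNA} Leach P G L, Karasu (Kalkanl\i) A, Nucci M C and Andriopoulos K, Ermakov's Superintegrable Toy and Nonlocal Symmetries, {\it SIGMA} {\bf 1} (2005), Paper 018.

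\bibitem{LNC} Leach P G L, Nucci M C and Cotsakis S, Symmetry, Singularities and Integrability in Complex Dynamics V: Complete Symmetry Groups of Certain Relativistic Spherically Symmetric Systems, {\it J. Nonlin. Math. Phys.} {\bf 8}, no.~4 (2001), arXiv:nlin/0107021.

\bibitem{Lobry} Lobry C, Une propri\'et\'e g\'en\'erique des couples de champs de vecteurs, {\it Czechoslovak Math. J.} {\bf 22} (1972), 230--237.

\bibitem{MOSV} Manno G, Oliveri F, Saccomandi G and Vitolo R, Ordinary Differential Equations Described by Their Lie Symmetry Algebra, {\it J. Geom. Phys.} {\bf 85} (2014), 2--15.

\bibitem{NL02} Nucci M C and Leach P G L, Jacobi's Last Multiplier and the Complete Symmetry Group of the Euler--Poinsot System, {\it J. Nonlin. Math. Phys.} {\bf 9}, Suppl.~2 (2002), 110--121.

\bibitem{NL05} Nucci M C and Leach P G L, Jacobi's Last Multiplier and the Complete Symmetry Group of the Ermakov--Pinney Equation, {\it J. Nonlin. Math. Phys.} {\bf 12} (2005), 305--320.

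\bibitem{Olver} Olver P J, Applications of Lie Groups to Differential Equations, second edition, Springer, New York, 1993.

\bibitem{Whitney} Whitney H, Elementary Structure of Real Algebraic Varieties, {\it Ann. of Math.} {\bf 66} (1957), 545--556.

\end{thebibliography}

\end{document}
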